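\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[hmargin=2.7cm,vmargin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Eren}{\mathcal{E}^{\mathrm{ren}}}
\newcommand{\Egeom}{\mathcal{E}^{\mathrm{geom}}}
\newcommand{\Esg}{\mathcal{E}^{\mathrm{sg}}}
\newcommand{\II}{\mathrm{I\!I}}
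\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sing}{sing}

\title[Ginzburg--Landau relaxation with degenerate potentials]{Ginzburg--Landau relaxation on planar domains with a degenerate potential: optimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monteil, Rodiac and Van Schaftingen have described the planar Ginzburg--Landau minimisers, and their energy up to $o(1)$, for potentials comparable to the squared distance to a compact vacuum manifold $\N$. We prove that their theorem holds for all continuous potentials satisfying $F\ge f(\dist(\cdot,\N))$ near $\N$ if and only if
\[
\int_0^1\log\frac1{f(s)}\dif s<+\infty\qquad\text{and}\qquad\int_0^1\frac{\dif s}{s\log(1/f(s))}=+\infty .
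\]
In particular it holds for every real-analytic potential with zero set $\N$. When the second condition fails, limits of minimisers need not be harmonic. For potentials that are monotone up to a constant along normal rays, we obtain convergence and an expansion up to $o(1)$ with no restriction on the rate of vanishing. When the potential is comparable to $f(\dist(\cdot,\N))$ and the first condition fails, the energy contains a second divergent term, which we compute from the extrinsic curvature of closed geodesics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\N\subset\R^\nu$ be a smooth compact connected submanifold without boundary, let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g\in W^{1/2,2}(\partial\Omega,\N)$. By a \emph{potential} we mean any continuous function $F:\R^\nu\to[0,+\infty)$ whose zero set is $\N$. The \emph{Ginzburg--Landau energy} and its minimum are
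\[
\E_\e(u)\coloneqq\int_\Omega\frac{\abs{Du}^2}{2}+\frac{F(u)}{\e^2},\qquad
m_g(\e)\coloneqq\min\{\E_\e(u):u\in W^{1,2}(\Omega,\R^\nu),\ \tr_{\partial\Omega}u=g\}.
\]
If $g$ has an extension in $W^{1,2}(\Omega,\N)$, lower semicontinuity shows that, whatever the potential, minimisers subconverge strongly to a minimising harmonic map as $\e\to0$. We are concerned with the opposite case, in which the topology of $g$ forces singularities.

Write $d(y)\coloneqq\dist(y,\N)$. Under the \emph{non-degeneracy condition}
\begin{equation}\label{eq:nondeg}
c\,d^2\le F\le C\,d^2\quad\text{near }\N,
\end{equation}
Monteil, Rodiac and Van Schaftingen \cite[Theorem 7.3]{MRV} proved that minimisers subconverge to an $\N$-valued map which is harmonic outside finitely many points and minimises a renormalised energy, and that
\begin{equation}\label{eq:MRV}
m_g(\e)=\Esg(g)\log\frac1\e+\mathcal W_{\min}+o(1).
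\end{equation}
Here $\Esg(g)$ is a topological quantity, and $\mathcal W_{\min}\in\R$ is the least value of the sum of the renormalised energy and of the energies of the vortex cores. This extended the results of Bethuel, Brezis and H\'elein \cite{BBH} and Struwe \cite{Struwe} for the circle, and refined those of Canevari \cite{Canevari} for general manifolds.

The renormalised energy does not involve $F$, and \eqref{eq:nondeg} already fails for a polynomial potential as soon as one normal eigenvalue of its Hessian vanishes somewhere on $\N$. One would therefore like to remove \eqref{eq:nondeg} altogether. We show that this cannot be done, and we find the weakest lower bound that can replace it.

Our first result (Theorem~\ref{thm:main}) is that the conclusions of \cite[Theorem 7.3]{MRV} hold under the sole assumption that $F\ge f\circ d$ near $\N$, for a continuous non-decreasing function $f\le\frac12$ such that
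\begin{equation}\label{eq:L}\tag{L}
\int_0^1\log\frac1{f(s)}\dif s<+\infty
\end{equation}
and
\begin{equation}\label{eq:O}\tag{O}
\int_0^1\frac{\dif s}{s\log(1/f(s))}=+\infty .
\end{equation}
No upper bound, monotonicity or regularity is required of $F$. The choice $f(s)=c\,s^p$ is allowed for every $p>0$, so that by \L ojasiewicz's inequality \cite{Loj} \emph{every real-analytic potential} is covered.

Both conditions are \emph{necessary} (Corollary~\ref{cor:sharp}). In particular, whenever the Osgood-type condition \eqref{eq:O} fails, we construct a potential with $f\circ d\le F\le Cd^2$ near a torus, and minimisers whose limits are \emph{not harmonic} (Theorem~\ref{thm:counter}). For instance, the lower bound $f(s)=s^{\log\log(1/s)}$ is sufficient, whereas $f(s)=s^{(\log\log(1/s))^2}$ is not.

The counterexample relies on the lack of monotonicity of $F$. If $F$ is non-decreasing up to a multiplicative constant along the normal rays to $\N$, then Theorem~\ref{thm:main} applies \emph{however fast $F$ vanishes}. Minimisers subconverge to a minimising singular harmonic map $u_*$, and
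\begin{equation}\label{eq:intro-exp}
m_g(\e_n)=\Eren(u_*)+\sum_{i=1}^k\Q^{1/\e_n}_{\gamma_i}+o(1),
\end{equation}
where $\gamma_1,\dots,\gamma_k$ are the closed geodesics describing the singularities of $u_*$, and $\Q^R_\gamma$ is the least energy of a vortex with boundary value $\gamma$ on a disk of radius $R$. Under either assumption we also prove that the potential energy $F(u_n)/\e_n^2$ concentrates at the singularities, with masses that depend only on the lengths of the $\gamma_i$.

The core energies in \eqref{eq:intro-exp} may differ from a multiple of $\log\frac1\e$ by an unbounded amount. If $F$ is comparable to $f\circ d$ and \eqref{eq:L} fails, we obtain (Theorem~\ref{thm:correction})
\[
m_g(\e)=\Esg(g)\log\frac1\e-\bigl(\K(g)+o(1)\bigr)\int_0^1\min\Bigl\{\log\frac1\e,\frac12\log\frac1{f(s)}\Bigr\}\dif s .
\]
The constant $\K(g)>0$ is the largest value of $\sum_i\int_{\Sone}\abs{\gamma_i''}$ among the admissible systems of geodesics, and thus depends on the embedding of $\N$.

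The closest earlier work on degenerate potentials concerns the circle $\Sone\subset\R^2$. Hadiji and Shafrir \cite{HS} studied rotation invariant potentials $J(1-\abs u^2)$ with $J$ convex near $0$, and discovered that a zero of infinite order can lower the energy by a divergent amount, which they computed; see also \cite{HP}. Kurzke \cite{Kurzke} obtained the leading order $\Gamma$-limit for general continuous potentials. Other closed curves in the plane are treated, for non-degenerate potentials, in \cite{AS,MS}. For general manifolds, non-degeneracy is still assumed in the recent higher-dimensional theory of Canevari, Fu and Wang \cite{CFW}. The robustness of the renormalised energy under a different kind of approximation, in which the constraint is kept and the Dirichlet integrand is modified, has been investigated by Irving and Van Vaerenbergh \cite{IVV}.

Our proofs use the framework of \cite{MRV,MRVren}, the growing disks of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, and Sandier's coarea argument. Two further arguments are needed. For very flat potentials no explicit lower bound is accurate up to a constant, and we localise the energy by comparing the vortices directly with the unknown quantity $m_g(\e)$ (\S\ref{sec:local}). For potentials with no monotonicity, a loop of bounded energy may be separated from $\N$ by a barrier that is too expensive to cross. We then let the map find its own way towards $\N$, and accelerate it in the radial variable so that the last barrier is crossed on a much shorter circle (\S\ref{sec:surgery}). Through Hardy's inequality, \eqref{eq:O} makes this acceleration cheap.

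\medskip

The assumptions are stated in \S\ref{sec:potential}, and the notions taken from \cite{MRVren} are recalled in \S\ref{sec:ren}. Core energies are studied in \S\ref{sec:core}, and upper and lower bounds in \S\ref{sec:upper} and \S\ref{sec:lower}. The convergence theorems are proved in \S\ref{sec:conv}. The second divergent term is computed in \S\ref{sec:correction}, and \S\ref{sec:counter} contains the counterexample.

\section{Tubular coordinates and assumptions on the potential}\label{sec:potential}

\subsection{Nearest point retraction}
We set $\N_s\coloneqq\{d<s\}$ and fix $\delta\in(0,\frac12]$ such that the nearest point retraction $\Pi$ is smooth on $\N_{4\delta}$. The second fundamental form of $\N$ is denoted by $\II$, so that geodesics satisfy $\gamma''=\II(\gamma',\gamma')$. If $u$ is a Sobolev map with values in $\N_\delta$, we write
\[
v\coloneqq\Pi\circ u,\qquad \xi\coloneqq u-v .
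\]
The field $\xi$ is normal to $\N$ at $v$. By the Weingarten equation we have, in every direction $e$,
\begin{equation}\label{eq:split}
\abs{\partial_eu}^2=\abs{\partial_ev}^2+\abs{\partial_e\xi}^2-2\,\xi\cdot\II(\partial_ev,\partial_ev).
\end{equation}
Thus there is a constant $C_\N$ such that
\begin{equation}\label{eq:proj}
(1-C_\N\,d(u))\abs{\partial_ev}^2\le\abs{\partial_eu}^2 ,
\end{equation}
and we assume that $C_\N\delta\le\frac12$. Since $d(u)=\abs\xi$, we also have $\abs{D(d\circ u)}\le\abs{D\xi}$.

\subsection{Two classes of potentials}
A \emph{gauge} is a continuous non-decreasing function $f:[0,+\infty)\to[0,\frac12]$ that vanishes exactly at $0$. For $\e\in(0,1)$ we set
\[
I_f(\e)\coloneqq\int_0^1\min\Bigl\{\log\frac1\e,\frac12\log\frac1{f(s)}\Bigr\}\dif s .
\]
As $\e\to0$, this quantity stays bounded if \eqref{eq:L} holds and tends to $+\infty$ otherwise. Our convergence theorems require \emph{one} of the following assumptions.
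\begin{itemize}
\item[(A)] $F\ge f\circ d$ near $\N$, for some gauge $f$ satisfying \eqref{eq:L} and \eqref{eq:O}.
\item[(B)] There is $C$ such that $F\bigl(\Pi(y)+t(y-\Pi(y))\bigr)\le CF(y)$ for all $y$ near $\N$ and $t\in[0,1]$.
\end{itemize}
Condition \eqref{eq:nondeg} implies both. Assumption (B) holds whenever $F$ is comparable near $\N$ to $f\circ d$ for an arbitrary gauge $f$; it also allows the rate of vanishing to depend on the point and on the normal direction. We always reduce $\delta$ so that the inequalities assumed near $\N$ hold on $\overline{\N_\delta}$. Nothing is assumed on $F$ at infinity.

\section{Singular and renormalised energies}\label{sec:ren}

The definitions and facts in this section, except for the quantity $\K(g)$, come from \cite{MRVren}; see also \cite[\S3]{MRV}. If $B$ is a disk with centre $a$ and radius $r(B)$, we denote by $u_B$ the trace on $\Sone$ of $u(a+r(B)\,\cdot)$.

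\subsection{Topological resolutions}
A list of loops $(\gamma_1,\dots,\gamma_k)$ in $W^{1/2,2}(\Sone,\N)$ is a \emph{resolution} of $g$ if, for some (equivalently, any) $k$ disjoint closed disks in $\Omega$, some $\N$-valued $W^{1,2}$ map on their complement has trace $g$ on $\partial\Omega$ and traces $\gamma_i$ on the circles. This depends only on homotopy classes. If $\lambda(\gamma)$ is the least length in the free homotopy class of $\gamma$, then
\[
\kappa(\gamma)\coloneqq\frac{\lambda(\gamma)^2}{4\pi}
\]
is the least value of $\frac12\int_{\Sone}\abs{\gamma'}^2$ in this class, and is achieved precisely by the \emph{minimising geodesics}. The \emph{singular energy} $\Esg(g)$ is the least value of $\sum_i\kappa(\gamma_i)$ among resolutions. \emph{We assume throughout that}
\[
S\coloneqq\Esg(g)>0 .
\]
Homotopically trivial loops can be removed from a resolution. A resolution is \emph{minimal} if it achieves $S$ and contains no trivial loop. Each of its loops is then \emph{atomic}: viewed as a boundary datum on the unit disk, it satisfies $\Esg(\gamma_i)=\kappa(\gamma_i)>0$.

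By Ascoli's theorem, only finitely many homotopy classes have $\kappa$ below a given bound. We can therefore fix $c_0>0$ such that
\begin{equation}\label{eq:gap}
\begin{gathered}
\kappa(\gamma)\ge2c_0\text{ for every non-trivial loop }\gamma,\\
\textstyle\text{every resolution with }\sum_i\kappa(\gamma_i)<S+2c_0\text{ has }\sum_i\kappa(\gamma_i)=S.
\end{gathered}
\end{equation}
We let $\mathcal G(g)$ be the set of minimal resolutions made of minimising geodesics, and we define
\[
\K(g)\coloneqq\sup\Bigl\{\sum_{i=1}^k\int_{\Sone}\abs{\gamma_i''}:(\gamma_1,\dots,\gamma_k)\in\mathcal G(g)\Bigr\}\in(0,+\infty).
\]

\subsection{Renormalised energies}
Let $\gamma=(\gamma_1,\dots,\gamma_k)\in\mathcal G(g)$ and let $a=(a_1,\dots,a_k)$ be distinct points of $\Omega$. A radius $r$ is \emph{admissible} if the disks $\bar B_r(a_i)$ are disjoint and contained in $\Omega$, and we then write $\Omega_r\coloneqq\Omega\setminus\bigcup_i\bar B_r(a_i)$. The \emph{geometric renormalised energy} is
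\[
\Egeom_{g,\gamma}(a)\coloneqq\lim_{r\to0}\Bigl(\inf_u\int_{\Omega_r}\frac{\abs{Du}^2}2-S\log\frac1r\Bigr),
\]
where $u\in W^{1,2}(\Omega_r,\N)$ has traces $g,\gamma_1,\dots,\gamma_k$.

We denote by $\mathcal A_g$ the set of \emph{renormalisable maps with minimal charges}. These are the maps $u\in W^{1,2}_{\mathrm{loc}}(\bar\Omega\setminus\{a_1,\dots,a_k\},\N)$, for some distinct $a_i\in\Omega$, which have trace $g$, whose loops $u(a_i+r\,\cdot)$ form a minimal resolution, and for which the monotone limit
\[
\Eren(u)\coloneqq\lim_{r\to0}\Bigl(\int_{\Omega_r}\frac{\abs{Du}^2}2-S\log\frac1r\Bigr)
\]
is finite. The \emph{synharmonicity} $d_{\mathrm{synh}}(\alpha,\beta)$ of two homotopic loops is the infimum of $\frac12\int\abs{DH}^2-L\kappa(\alpha)$ over all $L>0$ and all homotopies $H\in W^{1,2}(\Sone\times[0,L],\N)$ from $\alpha$ to $\beta$. By \cite[Proposition 7.2]{MRVren}, for every $u\in\mathcal A_g$ there is $\gamma\in\mathcal G(g)$ such that
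\begin{equation}\label{eq:charges}
\lim_{r\to0}d_{\mathrm{synh}}\bigl(u(a_i+r\,\cdot),\gamma_i\bigr)=0\quad\text{for each }i,\qquad\Eren(u)\ge\Egeom_{g,\gamma}(a).
\end{equation}
We call the $\gamma_i$ the \emph{charges} of $u$ and write $\sing(u)=\{(a_1,\gamma_1),\dots,(a_k,\gamma_k)\}$.

\section{Core energies on disks}\label{sec:core}

We write $\E_\e(u;U)$ for the energy on a set $U$, and $e_\e(u)$ for its density. As in \cite[\S4]{MRV}, for $R>0$ and a bounded loop $\alpha\in W^{1/2,2}(\Sone,\R^\nu)$ we set
\[
\Q^R_\alpha=\Q^R_{F,\alpha}\coloneqq\min\Bigl\{\int_{B_1}\frac{\abs{Du}^2}2+R^2F(u):\tr_{\Sone}u=\alpha\Bigr\}.
\]
This is non-decreasing in $R$. By scaling, $\Q^{r/\e}_\alpha$ is the least value of $\E_\e$ on a disk of radius $r$ with boundary loop $\alpha$.

\begin{lemma}\label{lem:Q}
The following hold with constants that depend on $M$ but not on $R$.
\begin{enumerate}[\rm(i)]
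\item If $H\in W^{1,2}(\Sone\times[0,L],\N)$ joins $\alpha$ to $\beta$, then $\Q^{e^LR}_\beta\le\Q^R_\alpha+\frac12\int\abs{DH}^2$.
\item Let $\alpha,\beta\in W^{1,2}(\Sone,\N)$ have Dirichlet energy at most $M$. If $\norm{\alpha-\beta}_\infty\le\delta$, then $\abs{\Q^R_\alpha-\Q^R_\beta}\le C\norm{\alpha-\beta}_\infty$. If $\alpha$ and $\beta$ are homotopic, then $\abs{\Q^R_\alpha-\Q^R_\beta}\le C$.
\item Assume {\rm(B)}. If $\alpha\in W^{1,2}(\Sone,\N_\delta)$ and $\int_{\Sone}\frac12\abs{\alpha'}^2+R^2F(\alpha)\le M$, then $\Q^R_{\Pi\circ\alpha}\le\Q^R_\alpha+C\norm{d\circ\alpha}_\infty$.
\end{enumerate}
\end{lemma}

These are variants of estimates in \cite[\S4]{MRV}; the thin interpolation layer goes back to Luckhaus \cite{Luckhaus}.

\begin{proof}
For (i), attach $H$ to the disk as an annulus, in the coordinates $(x/\abs x,\log\abs x)$. For the first part of (ii), take for $H$ the projection on $\N$ of the affine homotopy of length $L=\norm{\alpha-\beta}_\infty$. Its energy is at most $CL$, and $\Q^R_\beta\le\Q^{e^LR}_\beta$. The loops of energy at most $M$ have a finite $\delta$-net for the uniform distance, and homotopic elements of this net are joined by finitely many fixed homotopies; this gives the second part. For (iii), attach the affine homotopy of length $L=\norm{d\circ\alpha}_\infty\le1$ from $\alpha$ to $\Pi\circ\alpha$. Its Dirichlet energy is at most $CL$, and so is its potential energy by (B).
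\end{proof}

In particular, if $\gamma$ is a minimising geodesic, then
\begin{equation}\label{eq:mono}
R\mapsto\Q^R_\gamma-\kappa(\gamma)\log R\quad\text{is non-increasing.}
\end{equation}
Its limit at infinity is denoted by $\Q_\gamma\in[-\infty,+\infty)$, and the constant in \eqref{eq:MRV} is
\[
\mathcal W_{\min}\coloneqq\inf\Bigl\{\Egeom_{g,\gamma}(a)+\sum_i\Q_{\gamma_i}:\gamma\in\mathcal G(g),\ a_i\in\Omega\text{ distinct}\Bigr\}.
\]

\section{Upper bounds on the minimal energy}\label{sec:upper}

If $u\in W^{1,2}(\Omega_r,\N)$ has trace $g$ on $\partial\Omega$, then filling the holes optimally gives
\begin{equation}\label{eq:fill}
m_g(\e)\le\int_{\Omega_r}\frac{\abs{Du}^2}2+\sum_i\Q^{r/\e}_{u(a_i+r\,\cdot)} .
\end{equation}
There are finitely many minimal resolutions up to homotopy. By Lemma~\ref{lem:Q}(ii) and \eqref{eq:mono}, we deduce that for every potential, every $\gamma\in\mathcal G(g)$ and every $\e\le1$,
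\begin{equation}\label{eq:crude}
m_g(\e)\le\sum_i\Q^{1/\e}_{\gamma_i}+C\le S\log\frac1\e+C',
\end{equation}
with constants independent of $\gamma$ and $\e$. When the potential is very flat, one does better by moving the geodesics off the manifold in the direction of their curvature.

\begin{proposition}\label{prop:upper}
If $F\le Cf\circ d$ near $\N$ for a gauge $f$ that does not satisfy \eqref{eq:L}, then
\[
m_g(\e)\le S\log\frac1\e-\bigl(\K(g)-o(1)\bigr)I_f(\e)\qquad\text{as }\e\to0.
\]
\end{proposition}

\begin{proof}
Given a small $\eta>0$, choose $\gamma\in\mathcal G(g)$ and smooth maps $n_i:\Sone\to\R^\nu$ with $\abs{n_i}\le1$ and $\sum_i\int n_i\cdot\gamma_i''\ge\K(g)-\eta$. Set
\[
\ell(t)\coloneqq\max\{s\in[0,\delta]:f(s)\le e^{-2t}\},\qquad s(t)\coloneqq\int_0^1\ell\bigl((1+\eta)(t+\tau)\bigr)\dif\tau ,
\]
and $T\coloneqq\log\frac1\e-1$. The function $s$ is non-increasing and tends to $0$. It satisfies $\abs{s'}\le\delta$, hence $\int_0^\infty\abs{s'}^2\le\delta^2$, and $f(s(t))\le e^{-2(1+\eta)t}$. Fubini's theorem gives $\int_0^T\ell=I_f(\e)+O(1)$, so that
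\[
\int_0^Ts\ge\frac{I_f(\e)}{1+\eta}-C,\qquad\int_0^Ts^2=o(I_f(\e)).
\]
Define $u_i(\e e^t\theta)\coloneqq\gamma_i(\theta)+s(t)n_i(\theta)$ for $\theta\in\Sone$ and $0\le t\le T$. For $T\le t\le T+1$, let the coefficient of $n_i$ decrease affinely to $0$, and extend $u_i$ harmonically to $B_\e$. These last two regions, the radial derivative and the potential contribute a bounded amount to the energy. Since
\[
\frac12\int_{\Sone}\abs{\gamma_i'+sn_i'}^2=\kappa(\gamma_i)-s\int_{\Sone}n_i\cdot\gamma_i''+O(s^2),
\]
we find $\sum_i\Q^{1/\e}_{\gamma_i}\le S\log\frac1\e-\bigl(\frac{\K(g)-\eta}{1+\eta}-o(1)\bigr)I_f(\e)$. We conclude by \eqref{eq:crude}.
\end{proof}

\section{Lower bounds and localisation of the energy}\label{sec:lower}

\subsection{Regular maps and growing disks}
We enlarge $\Omega$ by a thin collar into a Lipschitz domain $\Omega'\supset\bar\Omega$, and we fix an $\N$-valued $W^{1,2}$ extension of $g$ to a slightly wider exterior collar (see \cite{BD} and \cite[\S6.1]{MRV}). All maps with trace $g$ are extended in this way. We fix $\rho_0\in(0,1)$ with $6\rho_0<\dist(\Omega,\partial\Omega')$.

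Since $F$ is arbitrary at infinity, we regularise maps only where they are close to $\N$.

\begin{definition}
A map $u\in W^{1,2}(\Omega',\R^\nu)$ is \emph{regular} if there is a continuous function $d_u\in W^{1,2}(\Omega',[0,\delta])$, vanishing at distance at least $\rho_0$ from $\Omega$, such that on the open set $\{d_u<\delta\}$ the map $u$ is continuous and $d\circ u=d_u$, and if moreover $\tr_{\partial\Omega'}u$ has the same resolutions as $g$.
\end{definition}

\begin{lemma}\label{lem:approx}
If $u$ has trace $g$ and finite energy, there are regular maps $u^h$ such that $u^h\to u$ in $W^{1,2}(\Omega')$ and $F(u^h)\to F(u)$ in $L^1(\Omega')$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $G_h\coloneqq\abs{Du}^2\mathbf 1_{\{\abs{Du}>h^{-1/2}\}}$. By Fubini's theorem, there is a square grid of mesh $h$ on whose skeleton $u$ is absolutely continuous and $h\int_{\text{skeleton}}G_h\le C\int G_h\to0$. The oscillation of $u$ on the boundary of every cell is then less than some $\omega_h\to0$.

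Let $\hat u$ be the continuous map obtained by harmonic extension in every cell meeting $\Omega'$. Let $\tilde u\coloneqq\hat u$ in the cells on whose boundary $u$ takes a value in $\N_{2\delta}$, and $\tilde u\coloneqq u$ in the others. The Dirichlet energy does not increase, and $\tilde u\to u$ in $L^2$ by Poincar\'e's inequality; hence $\tilde u\to u$ in $W^{1,2}(\Omega')$. We have $d(\hat u)>\delta$ in the unchanged cells, and $d(\hat u)\le\omega_h$ in the cells that do not meet $\bar\Omega$.

Let $\Phi_h$ be the identity outside $\N_\delta$, and let it move a point at distance $s<\delta$ from $\N$, along its normal ray, to the distance $\delta(s-\omega_h)_+/(\delta-\omega_h)$. Then $\abs{\Phi_h-\mathrm{id}}\le\omega_h$, and $\Phi_h$ has Lipschitz constant $1+O(\omega_h)$. Therefore $u^h\coloneqq\Phi_h\circ\tilde u$ tends to $u$ in $W^{1,2}(\Omega')$. As $F(u^h)\le F(u)+\sup_{\N_{3\delta}}F$, the potential converges by dominated convergence. The function $d_{u^h}\coloneqq\min\{\delta,d(\Phi_h\circ\hat u)\}$ has the required properties. Finally, the $\N$-valued traces on $\partial\Omega'$ converge in $W^{1/2,2}$, so they are eventually homotopic to the trace of $u$.
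\end{proof}

For a regular map $u$ and $0<s<\delta$, we set $K_s\coloneqq\{d_u\ge s\}$, and we use the maps $v$ and $\xi$ of \S\ref{sec:potential} on $\{d_u<\delta\}$. A \emph{cover} of $K_s$ is a finite family of disjoint closed disks, each meeting $K_s$, whose interiors cover $K_s$. Its \emph{size} is the sum of the radii. Overlapping disks can always be merged without changing this sum. If a cover $\B$ has size at most $2\rho_0$, then its disks lie in $\Omega'$ and the loops $(v_B)_{B\in\B}$ form a resolution of $g$. We call $B$ \emph{trivial} if $v_B$ is homotopically trivial.

We use the growth process of Jerrard and Sandier, in the form of \cite[Theorem 4.2]{SS}. Starting from a cover of size $r_0$, it produces covers $\B(\rho)$ of size $\rho\ge r_0$ with increasing unions. All the disks are dilated about their centres at the same rate, except at finitely many values of $\rho$, at which some are merged. The ratio $r(B)/\rho$ does not decrease when passing from a disk to a later disk containing it, and a disk containing only trivial disks of an earlier cover is trivial. The circles $\partial B$ sweep out disjoint annuli, so that for every measurable function $e\ge0$,
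\begin{equation}\label{eq:growth}
\int_{\bigcup\B(\rho_2)\setminus\bigcup\B(\rho_1)}e\ \ge\int_{\rho_1}^{\rho_2}\Bigl(\sum_{B\in\B(\rho)}r(B)\int_{\partial B}e\Bigr)\frac{\dif\rho}\rho .
\end{equation}
The same inequality holds for the subfamilies of disks containing one of some prescribed disks of $\B(\rho_1)$. For $e=\frac12\abs{Dv}^2$ and $\rho_2\le2\rho_0$, the right-hand side is at least $S\log(\rho_2/\rho_1)$.

Let $\varrho(s)$ be the infimum of the sizes of the covers of $K_s$. It is non-increasing in $s$, and positive by the last estimate. We set $r_s\coloneqq\min\{2\varrho(s),\rho_0\}$, so that
\begin{equation}\label{eq:sandier}
\int_{\{d_u<s\}}\frac{\abs{Dv}^2}2\ge S\log\frac{\rho_0}{r_s}.
\end{equation}
By the boxing inequality \cite{Gustin}, a compact subset of a bounded open planar set of perimeter $p$ can be covered by disks with sum of radii at most $Cp$. Hence $\varrho(s)\le C\operatorname{Per}\{d_u>s\}$ for almost every $s$. If $F\ge f\circ d$ on $\N_\delta$ for a non-decreasing function $f\ge0$, the coarea formula and Young's inequality give, for $\sigma<\delta$,
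\begin{equation}\label{eq:coarea}
\frac1\e\int_0^\sigma\varrho(s)\sqrt{f(s)}\dif s\le C\int_{\{d_u<\sigma\}}\frac{\abs{Dd_u}^2}2+\frac{F(u)}{\e^2}.
\end{equation}

\subsection{Global lower bound}

\begin{proposition}\label{prop:global}
Assume that $F\ge f\circ d$ near $\N$ for some gauge $f$. For every $\eta\in(0,1]$ there are $\sigma\in(0,\delta)$ and $C$ such that, for every $\e\in(0,1)$ and every regular map $u$,
\[
\E_\e(u;\Omega')\ge S\log\frac1\e-(\K(g)+\eta)I_f(\e)-C+\frac1C\Bigl(P(u)+\int_{\{d_u<\sigma\}}d_u\abs{Dv}^2\Bigr),
\]
where
\[
P(u)\coloneqq\int_{\{d_u<\sigma\}}\frac{\abs{D\xi}^2}2+\int_{K_\sigma}\frac{\abs{Du}^2}2+\int_{\Omega'}\frac{F(u)}{\e^2}.
\]
\end{proposition}

For non-degenerate potentials, a bound of this type is \cite[Proposition 6.2]{MRV}, which follows \cite{Sandier}. To reach the constant $\K(g)$, we keep the curvature term of \eqref{eq:split} during the growth of the disks.

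\begin{proof}
Set $\K'\coloneqq\K(g)+\eta$ and $\mu\coloneqq\eta/(4S)$. For a tangent vector $X$, let $H(X)\coloneqq\abs{\II(X,X)}+\mu\abs X^2$.

\medskip\noindent\emph{Step 1. An inequality for loops.}
We claim that if $\sigma$ is small, then $\sigma\K'\le S$, $\sigma H(X)\le\frac12\abs X^2$, and every resolution $(v_i)$ of $g$ by $W^{1,2}$ loops satisfies
\begin{equation}\label{eq:loops}
\sum_i\int_{\Sone}\frac{\abs{v_i'}^2}2-\sigma H(v_i')\ge S-\sigma\K'.
\end{equation}
The first two properties are clear, and the second allows us to discard trivial loops. Let $A\coloneqq\frac12\sum_i\int\abs{v_i'}^2\ge S$. Along a sequence of resolutions with $A\to S$, the number of loops is bounded, and a subsequence converges uniformly and weakly in $W^{1,2}$ to a resolution. Its energy is at least $S$, so the convergence is strong and the limit belongs to $\mathcal G(g)$. Hence there is $\tau>0$ such that $A\le S+\tau$ implies $\sum_i\int H(v_i')\le\K(g)+2\mu S+\eta/2=\K'$, which gives \eqref{eq:loops}. If $A>S+\tau$, the left-hand side of \eqref{eq:loops} is at least $(1-C\sigma)(S+\tau)\ge S$ for small $\sigma$.

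\medskip\noindent\emph{Step 2. Growth in two stages.}
On $\{d_u<\sigma\}$, define for $0<s<\sigma$
\[
\bar H\coloneqq\Bigl\lvert\sum_{i=1}^2\II(\partial_iv,\partial_iv)\Bigr\rvert+\mu\abs{Dv}^2,\qquad W_s\coloneqq\frac{\abs{Dv}^2}2-\sigma\bar H\,\mathbf 1_{K_s}.
\]
By \eqref{eq:split},
\begin{equation}\label{eq:layer}
\frac{\abs{Du}^2}2\ge\frac{\abs{D\xi}^2}2+\mu\,d_u\abs{Dv}^2+\frac1\sigma\int_0^\sigma W_s\dif s .
\end{equation}
Since $\bar H$ does not depend on the orthonormal frame, $W_s\ge\frac12\abs{\partial_ev}^2-\sigma H(\partial_ev)\ge0$ for every unit vector $e$.

If $r_\sigma<\rho_0$, we grow a cover of $K_\sigma$ from the size $r_\sigma$ to the size $r_s$, and we use \eqref{eq:loops} on its circles. If also $r_s<\rho_0$, we then add a cover of $K_s$ of size $r_s$, merge, and grow from the size $2r_s$ to the size $2\rho_0$. During this second stage $W_s=\frac12\abs{Dv}^2$. In all cases \eqref{eq:growth} yields
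\[
\int_{\{d_u<\sigma\}}W_s\ge(S-\sigma\K')\log\frac{r_s}{r_\sigma}+S\log\frac{\rho_0}{r_s}=(S-\sigma\K')\log\frac{\rho_0}{r_\sigma}+\sigma\K'\log\frac{\rho_0}{r_s}.
\]

\noindent\emph{Step 3. Optimisation in the radii.}
By \eqref{eq:coarea} and the monotonicity of $r_s$, there is $c>0$ such that
\[
\frac{P(u)}2\ge c\,\frac{r_\sigma}\e+c\int_0^\sigma\frac{r_s\sqrt{f(s)}}\e\dif s .
\]
For $a\ge0$, the function $x\mapsto cx-a\log x$ is bounded below. Using also $r_s\le\rho_0$, we get
\begin{align*}
c\,\frac{r_\sigma}\e+(S-\sigma\K')\log\frac{\rho_0}{r_\sigma}&\ge(S-\sigma\K')\log\frac1\e-C,\\
c\,\frac{r_s\sqrt{f(s)}}\e+\K'\log\frac{\rho_0}{r_s}&\ge\K'\log_+\frac{\sqrt{f(s)}}\e-C .
\end{align*}
We integrate \eqref{eq:layer} and insert these bounds. The result follows because $\log\frac1\e-\log_+(\sqrt{f(s)}/\e)$ is the integrand of $I_f(\e)$.
\end{proof}

In the next statement and in Lemma~\ref{lem:disks}, $\sigma$ is the number given by Proposition~\ref{prop:global} for $\eta=1$.

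\begin{corollary}\label{cor:L}
Assume that $F\ge f\circ d$ near $\N$ for a gauge satisfying \eqref{eq:L}. Then $m_g(\e)\ge S\log\frac1\e-C$. Moreover, if $\e\in(0,1)$ and $u$ is a regular map with
\begin{equation}\label{eq:logbound}
\E_\e(u;\Omega')\le S\log\frac1\e+M,
\end{equation}
then, with $C$, $C(s)$ and $\omega$ independent of $u$ and $\e$,
\begin{gather}
\int_{\Omega'}\abs{D(d\circ u)}^2+\frac{F(u)}{\e^2}+\sup_{t>0}t^2\bigl\lvert\{\abs{Du}\ge t\}\bigr\rvert\le C,\label{eq:weak}\\
\varrho(s)\le C(s)\,\e\quad\text{and}\quad\int_{\{d_u<s\}}d_u\abs{Dv}^2\le\omega(s)\qquad\text{for }0<s\le\sigma,\label{eq:small}
\end{gather}
where $\omega$ is bounded and $\omega(s)\to0$ as $s\to0$.
\end{corollary}

\begin{proof}
The bound on $m_g$ follows from Proposition~\ref{prop:global} and Lemma~\ref{lem:approx}. Under \eqref{eq:logbound}, the proposition bounds $P(u)$ and $\int_{\{d_u<\sigma\}}d_u\abs{Dv}^2$. This controls the integral in \eqref{eq:weak}. By \eqref{eq:coarea} we have $\int_0^\sigma\varrho\sqrt f\le C\e$, whence $\varrho(s)\le C(s)\e$. By \eqref{eq:proj},
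\begin{equation}\label{eq:venergy}
\int_{\{d_u<\sigma\}}\frac{\abs{Dv}^2}2\le S\log\frac1\e+C .
\end{equation}
According to \cite[Theorem 5.1]{MRVren}, if $K\subset\Omega'$ is compact with Hausdorff content $\mathcal H^1_\infty(K)>0$ and $v\in W^{1,2}(\Omega'\setminus K,\N)$, then
\[
\sup_{t>0}t^2\bigl\lvert\{\abs{Dv}\ge t\}\bigr\rvert\le C\Bigl(\int_{\Omega'\setminus K}\frac{\abs{Dv}^2}2-\Esg(\tr_{\partial\Omega'}v)\log\frac{\dist(K,\partial\Omega')}{2\mathcal H^1_\infty(K)}\Bigr).
\]
For $K=K_\sigma$, whose content is $2\varrho(\sigma)$, the right-hand side is bounded. The remaining part of $Du$ is bounded in $L^2$ in terms of $P(u)$, and \eqref{eq:weak} follows.

Finally, by \eqref{eq:venergy} and \eqref{eq:sandier}, for $0<t<\sigma$,
\[
\int_{\{t\le d_u<\sigma\}}\frac{\abs{Dv}^2}2\le C+S\log\frac{r_t}\e\le C+\frac S2\log\frac1{f(t)}+2S\Bigl(\frac{r_t\sqrt{f(t)}}\e\Bigr)^{1/2}.
\]
Integrating over $t\in(0,s)$ and using the Cauchy--Schwarz inequality, we obtain \eqref{eq:small} with $\omega(s)=C\bigl(\sqrt s+\int_0^s\log(1/f)\bigr)$.
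\end{proof}

\subsection{Localisation of the energy}\label{sec:local}

\begin{proposition}\label{prop:local}
Assume {\rm(A)} or {\rm(B)}, and let $M>0$. There is $C$ such that, if $\e$ is small and $u$ is a regular map with $\E_\e(u;\Omega')\le m_g(\e)+M$, then there are points $x_1,\dots,x_J$ within distance $2\rho_0$ of $\Omega$, with $J\le C$ and
\[
\E_\e\Bigl(u;\Omega'\setminus\bigcup_jB_\rho(x_j)\Bigr)\le S\log\frac1\rho+C\qquad\text{for }2\e^{1/4}\le\rho\le\rho_0 .
\]
\end{proposition}

Under (A), this is contained, in view of \eqref{eq:crude}, in the following more precise statement. For the classical functional, such results are due to Jerrard \cite{Jerrard} and Sandier \cite{Sandier}.

\begin{lemma}\label{lem:disks}
In the setting of Corollary~\ref{cor:L}, let $s\in(0,\sigma]$ and $\eta\in(0,c_0)$. There is $C_*=C_*(M,s,\eta)$ such that, for small $\e$, every regular map satisfying \eqref{eq:logbound} admits a cover $\B$ of $K_s$ of size at most $C_*\e$ with the following properties.
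\begin{enumerate}[\rm(i)]
\item The non-trivial loops $v_B$, $B\in\B$, form a minimal resolution, and the trivial ones have total Dirichlet energy at most $\eta$.
\item If $x_1,\dots,x_J$ are the centres of the non-trivial disks and $V(\rho)\coloneqq\bigcup_jB_\rho(x_j)$, then $J\le S/(2c_0)$ and, for $\e\le\rho\le\rho_0$,
\[
\E_\e(u;\Omega'\setminus V(\rho))\le S\log\frac1\rho+C_*,\qquad\E_\e(u;V(\rho))\le S\log\frac\rho\e+C_* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We grow a cover of $K_s$ of size $r_0=C\e$, which exists by \eqref{eq:small}. The function $h(\rho)\coloneqq\frac12\sum_{B\in\B(\rho)}\int\abs{v_B'}^2$ is at least $S$, and $\int_{r_0}^{\rho_0}(h-S)\frac{\dif\rho}\rho\le C$ by \eqref{eq:growth} and \eqref{eq:venergy}. Hence $h(\rho_*)\le S+\eta$ for some $\rho_*\le C_*\e$. The cover $\B\coloneqq\B(\rho_*)$ satisfies (i) by \eqref{eq:gap}.

By \eqref{eq:proj} and \eqref{eq:small}, on any subset of $\{d_u<s\}$ the Dirichlet energy of $v$ exceeds that of $u$ by at most a constant. At every later stage, the disks containing some $x_j$ carry a resolution, and up to the size $\rho/2$ they lie in $V(\rho)$. Thus $\E_\e(u;V(\rho))\ge S\log\frac\rho{2\rho_*}-C$. On the other hand, merging $\B$ with the disks $\bar B_\rho(x_j)$ and growing the resulting cover gives $\E_\e(u;\Omega'\setminus V(\rho))\ge S\log\frac{\rho_0}{(J+C_*)\rho}-C$. Both bounds are trivial when the logarithm is negative. Subtracting them from \eqref{eq:logbound} and enlarging $C_*$ proves (ii).
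\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} under {\rm(B)}]
Fix $s\in(0,\delta)$ so small that $\mu\coloneqq C_\N s$ satisfies
\[
(1-\mu)(S+2c_0)\ge S+c_0\qquad\text{and}\qquad\mu S\le c_0/8 .
\]

\noindent\emph{Step 1. Disks of comparable radii.}
By \eqref{eq:crude}, the energy of $u$ is at most $S\log\frac1\e+C$. Since $F$ has a positive minimum on $\{s/2\le d\le\delta\}$, \eqref{eq:coarea} provides a cover of $K_s$ of size $r_0=C\e\log\frac1\e$. We grow it to the size $\e^{1/2}$. By \eqref{eq:proj}, the energy swept out is at least $(1-\mu)S\log(\e^{1/2}/r_0)$. Each non-trivial disk of $\B(\e^{1/2})$ contains a non-trivial disk of every earlier cover, and so carries an energy at least $c_0\log(\e^{1/2}/r_0)$. The number $J$ of these disks is therefore bounded. Let $x_1,\dots,x_J$ be their centres.

We increase their radii to $\e^{1/2}$, merge, and restart the growth from the resulting cover, whose size is $r_1\le(J+1)\e^{1/2}$. Call a disk \emph{marked} if it contains some $x_j$. The marked disks of $\B(\rho)$ have radii at least $\rho/(J+1)$ and carry a resolution of $g$. Let $X(\rho)$ be the energy of $u$ in $\Omega'$ outside them, and set
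\[
h(\rho)\coloneqq\sum_{B\in\B(\rho)\text{ marked}}r(B)\int_{\partial B}e_\e(u)\ \ge(1-\mu)\sum_{B\in\B(\rho)\text{ marked}}\kappa(v_B).
\]
Disregarding a null set, we say that $\rho\in[r_1,\rho_0]$ is \emph{good} if $h(\rho)<S+c_0$.

\medskip\noindent\emph{Step 2. The estimate at good sizes.}
If $\rho$ is good, then by \eqref{eq:gap} the non-trivial loops $v_B$ form a minimal resolution. Let $\gamma_B$ be a minimising geodesic homotopic to $v_B$. By Lemma~\ref{lem:Q}(iii) and (ii), and then by \eqref{eq:mono},
\[
\E_\e(u;B)\ge\Q^{r(B)/\e}_{u_B}\ge\Q^{r(B)/\e}_{\gamma_B}-C\ge\Q^{1/\e}_{\gamma_B}-\kappa(\gamma_B)\log\frac1\rho-C .
\]
By the first inequality in \eqref{eq:crude}, these energies add up to at least $m_g(\e)-S\log\frac1\rho-C$. Hence
\begin{equation}\label{eq:X}
X(\rho)\le S\log\frac1\rho+C .
\end{equation}

\noindent\emph{Step 3. The other sizes.}
There is a good size in $[r_1,\e^{1/4}]$. Otherwise we would have $h\ge S+c_0$ on this interval and $h\ge(1-\mu)S$ beyond it. With Step 1, this would give
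\[
\E_\e(u;\Omega')\ge\Bigl(S-\mu S+\frac{c_0}4-o(1)\Bigr)\log\frac1\e ,
\]
which is impossible for small $\e$. Given $\rho\in[\e^{1/4},\rho_0]$, let $\rho'$ be the supremum of the good sizes not exceeding $\rho$. Since $X$ is non-increasing, \eqref{eq:X} holds at $\rho'$. Since $h\ge S$ almost everywhere on $(\rho',\rho)$, we have $X(\rho)\le X(\rho')-S\log(\rho/\rho')$, so \eqref{eq:X} holds at $\rho$. The marked disks of $\B(\rho)$ lie in $\bigcup_j\bar B_{2\rho}(x_j)$, and the proposition follows.
\end{proof}

\subsection{Projection on the manifold outside the cores}\label{sec:surgery}
Under (A), Lemma~\ref{lem:Q}(iii) is not available. The next proposition replaces it, and is the only place where \eqref{eq:O} is used.

\begin{proposition}\label{prop:surgery}
Assume {\rm(A)}. Let $\e_n\to0$, and let $u_n$ be regular maps with $\E_{\e_n}(u_n;\Omega')\le S\log\frac1{\e_n}+M$. For every $\eta>0$ there are, along a subsequence, finite unions $Z_n$ of closed disks with sum of radii $O(\e_n)$, such that $d_{u_n}<\delta$ outside $Z_n$ and
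\[
\Q^{r(B)/\e_n}_{(\Pi\circ u_n)_B}\le\E_{\e_n}(u_n;B)+\eta
\]
for every disk $B\Subset\Omega'$ with $\partial B\cap Z_n=\emptyset$.
\end{proposition}

The annuli in which we modify $u_n$ are selected by the following lemma.

\begin{lemma}\label{lem:hardy}
Let $a:[1,+\infty)\to[1,+\infty)$ be non-decreasing, with $a(b)\ge b$ and $\int_1^\infty\dif b/a(b)=+\infty$. Given $\Lambda,\eta>0$ and $T_0\ge1$, there is $T_1$ with the following property. If $k\ge0$ and $\int_{T_0}^{T_1}k\le\Lambda$, then for some $b$ with $[b,2a(b)]\subset[T_0,T_1]$,
\[
\int_b^{2a(b)}k\le\eta\qquad\text{and}\qquad\int_b^{2a(b)}\sqrt k\le\sqrt{\eta b}.
\]
\end{lemma}

\begin{proof}
Set $b_1\coloneqq T_0$. Given $b_i$, choose $b_i'$ with $\eta\int_{b_i}^{b_i'}\frac{\dif b}{2a(b)}>4\Lambda$, and set $b_{i+1}\coloneqq2a(b_i')$. Let $T_1\coloneqq b_{N+1}$, where $N>\Lambda/\eta$. Then $\int_{b_i}^{b_{i+1}}k\le\eta$ for some $i\le N$. Extend $k$ by zero and let $L(t)\coloneqq\int_0^t\sqrt k$. If we had $L(2a(b))^2>\eta b$ for all $b\in[b_i,b_i']$, then $L(t)^2\ge\eta\,\abs{\{b\in[b_i,b_i']:2a(b)\le t\}}$ for all $t$, and so
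\[
\int_0^\infty\frac{L(t)^2}{t^2}\dif t\ge\eta\int_{b_i}^{b_i'}\frac{\dif b}{2a(b)}>4\Lambda .
\]
This contradicts Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
It suffices to obtain, for small $\eta$, an error $C\eta$ with $C$ independent of $\eta$.

\medskip\noindent\emph{Step 1. Removing the trivial disks.}
Choose $s\in(0,\sigma]$ with $\omega(s)\le\eta$ in \eqref{eq:small}, and let $\B_n$ be the cover given by Lemma~\ref{lem:disks}. Outside its disks we use $v_n=\Pi\circ u_n$. On the boundary of a trivial disk, $v_n$ has small energy, so its harmonic extension stays in $\N_\delta$; we fill the disk with the projection of this extension. This defines an $\N$-valued map $\tilde v_n$ outside the non-trivial disks. By \eqref{eq:proj}, \eqref{eq:small} and Lemma~\ref{lem:disks}(i), on every measurable subset $U$ of its domain,
\begin{equation}\label{eq:vtilde}
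\int_U\frac{\abs{D\tilde v_n}^2}2\le\E_{\e_n}(u_n;U)+C\eta .
\end{equation}

\noindent\emph{Step 2. The excess around the cores.}
Along a subsequence, the number of non-trivial disks is constant and their mutual distances divided by $\e_n$ converge in $[0,+\infty]$. We can thus select among their centres points $p_{n,1},\dots,p_{n,m}$ with $\abs{p_{n,l}-p_{n,l'}}/\e_n\to\infty$ for $l\ne l'$, and a number $T_0\ge2$, such that each non-trivial disk lies in some $B_{e^{T_0}\e_n}(p_{n,l})$. We also require $2mC_*e^{-T_0}\le1$.

Let $T_1\ge T_0+2$, to be chosen later independently of $n$. For large $n$ the disks $B_{e^{T_1}\e_n}(p_{n,l})$ are disjoint. We write
\[
u^l(t,\theta)\coloneqq u_n(p_{n,l}+\e_ne^t\theta),\qquad t\in[T_0,T_1],\ \theta\in\Sone,
\]
and define $v^l$ from $v_n$ in the same way. For each $l$, the loops of $\tilde v_n$ on these circles are all homotopic. Let $\kappa_l$ be their common value of $\kappa$; then $\sum_l\kappa_l\ge S$. Let $\mathcal T$ be the set of those $t\in[T_0,T_1]$ for which none of the $m$ circles meets a disk of $\B_n$. Its complement in $[T_0,T_1]$ has measure at most $1$. Set $A_l(t)\coloneqq\frac12\int_{\Sone}\abs{\partial_\theta u^l}^2$ and
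\[
k(t)\coloneqq\sum_{l=1}^m\Bigl(\abs{A_l(t)-\kappa_l}+\int_{\Sone}\frac{\abs{\partial_tu^l}^2}2+e^{2t}F(u^l)+\mathbf 1_{\mathcal T}(t)\,d(u^l)\abs{\partial_\theta v^l}^2\Bigr).
\]
For almost every $t\in\mathcal T$, \eqref{eq:proj} gives
\begin{equation}\label{eq:circle}
\kappa_l\le\frac12\int_{\Sone}\abs{\partial_\theta v^l}^2\le A_l(t)+C\int_{\Sone}d(u^l)\abs{\partial_\theta v^l}^2\le\kappa_l+Ck(t).
\end{equation}
Integrating the first two inequalities over $\mathcal T\cap[T_0,T_0+2]$, and using Lemma~\ref{lem:disks}(ii) and \eqref{eq:small}, we see that the $\kappa_l$ are bounded. The same inequalities then bound $\int_{T_0}^{T_1}(\kappa_l-A_l)_+$. Since the energy in the $m$ annuli is at most $ST_1+C_*$ and $\sum_l\kappa_l\ge S$, we conclude that
\[
\sum_l\kappa_l+\int_{T_0}^{T_1}k\le\Lambda ,
\]
with $\Lambda$ independent of $T_1$ and of large $n$.

\medskip\noindent\emph{Step 3. Choice of the annuli.}
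Let
\[
a(b)\coloneqq3b+\log\frac1{f(e^{-3b})}.
\]
Then $\int_1^\infty\dif b/a(b)=+\infty$. Indeed, otherwise $b/a(b)\to0$ by monotonicity, so that $a(b)\le2\log(1/f(e^{-3b}))$ for large $b$, and \eqref{eq:O} would fail.

We fix $T_1$ by Lemma~\ref{lem:hardy}, applied with $T_0$ replaced by a larger number, so as to ensure that $(1+\Lambda)e^{-b}\le\eta$. For large $n$ the lemma provides $b$, and we can choose $T\in\mathcal T\cap[a(b),2a(b)]$ with
\begin{equation}\label{eq:T}
T\,k(T)\le4\eta\le1 .
\end{equation}
Then $\int_{\Sone}f(d(u^l(T,\cdot)))\le e^{-2T}\le e^{-6b}f(e^{-3b})$. The set where $d(u^l(T,\cdot))>e^{-3b}$ has therefore measure at most $e^{-6b}$, and
\begin{equation}\label{eq:close}
\int_{\Sone}\abs{u^l(T,\cdot)-v^l(T,\cdot)}^2\le Ce^{-6b}.
\end{equation}

\noindent\emph{Step 4. Acceleration.}
We replace $u^l$ on $[b,T]\times\Sone$ by a map $\tilde u^l$ made of three pieces. Let
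\[
\varphi(t)\coloneqq\min\Bigl\{1,\frac1T+\sqrt{\frac{b\,k(t)}\eta}\Bigr\},\qquad\tau(t)\coloneqq b+\int_b^t\varphi .
\]
The function $\tau$ is bi-Lipschitz, $\tau(t)\le t$, and $\tau_1\coloneqq\tau(T)\le2b+1$. On $[b,\tau_1]$ we set $\tilde u^l(\tau(t),\theta)\coloneqq u^l(t,\theta)$. The radial energy of this piece is at most
\[
\int_b^T\frac k\varphi\le\int_b^Tk+\sqrt{\frac\eta b}\int_b^T\sqrt k\le2\eta .
\]
Since $\varphi\le1$ and $\tau(t)\le t$, its potential energy is at most $\eta$, and its angular energy is $\int_b^TA_l\varphi\le\kappa_l(\tau_1-b)+\eta$.

On $[\tau_1,\tau_1+e^{-5b}]$ we interpolate affinely from $u^l(T,\cdot)$ to $v^l(T,\cdot)$. By \eqref{eq:close} and the boundedness of $F$ on $\N_\delta$, the energy of this piece is at most
\[
C\bigl(e^{5b}e^{-6b}+e^{-5b}(1+\Lambda)+e^{-5b}e^{4b}\bigr)\le C\eta .
\]
On the remaining interval, which is not empty because $T\ge3b$, we set $\tilde u^l(t,\cdot)\coloneqq v^l(T,\cdot)$. By \eqref{eq:circle} and \eqref{eq:T}, this costs at most $\kappa_l(T-\tau_1)+C\eta$.

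Altogether $\tilde u^l$ has energy at most $\kappa_l(T-b)+C\eta$, whereas $u^l$ has energy at least $\kappa_l(T-b)-\eta$ on the same cylinder.

\medskip\noindent\emph{Step 5. Conclusion.}
Let $\tilde u_n$ be equal to $u_n$ in the disks $B_{e^b\e_n}(p_{n,l})$, to the maps $\tilde u^l$ in the surrounding annuli, and to $\tilde v_n$ elsewhere. The traces match because $T\in\mathcal T$. Let $Z_n$ be the union of the disks of $\B_n$ and of the disks $\bar B_{e^T\e_n}(p_{n,l})$. If $\partial B\cap Z_n=\emptyset$, then $\tilde u_n=\Pi\circ u_n$ near $\partial B$, and each modified annulus lies either inside or outside $B$. By \eqref{eq:vtilde} and Step 4, $\E_{\e_n}(\tilde u_n;B)\le\E_{\e_n}(u_n;B)+C\eta$.
\end{proof}

\section{Convergence of the energies and of the maps}\label{sec:conv}

\subsection{Sequences with bounded excess}

\begin{theorem}\label{thm:compact}
Assume {\rm(A)} or {\rm(B)}. Let $\e_n\to0$, and let $u_n\in W^{1,2}(\Omega,\R^\nu)$ have trace $g$ and satisfy $\sup_n\bigl(\E_{\e_n}(u_n)-m_g(\e_n)\bigr)<+\infty$. Then there are a subsequence and a map $u_*\in\mathcal A_g$, with $\sing(u_*)=\{(a_1,\gamma_1),\dots,(a_k,\gamma_k)\}$, such that
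\begin{enumerate}[\rm(i)]
\item $(u_n)$ is bounded in $W^{1,p}(\Omega)$ for $1\le p<2$, and converges to $u_*$ almost everywhere and weakly in $W^{1,2}_{\mathrm{loc}}(\bar\Omega\setminus\{a_1,\dots,a_k\})$;
\item for every $i$ and every admissible $r$,
\[
\liminf_{n\to\infty}\Bigl(\E_{\e_n}(u_n;B_r(a_i))-\Q^{r/\e_n}_{u_*(a_i+r\,\cdot)}\Bigr)\ge0 ;
\]
\item $\displaystyle\liminf_{n\to\infty}\Bigl(\E_{\e_n}(u_n)-\sum_{i=1}^k\Q^{1/\e_n}_{\gamma_i}\Bigr)\ge\Eren(u_*)$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:nondeg}, this corresponds to \cite[Theorem 7.1]{MRV}.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
By Lemma~\ref{lem:approx}, we may replace $u_n$ by a regular map, with an error $o(1)$ in $W^{1,2}(\Omega')$ for the map and in $L^1(\Omega')$ for the energy density.

\medskip\noindent\emph{Step 1. The limit map.}
Let $x_{n,j}$ be the points given by Proposition~\ref{prop:local}. For $2\e_n^{1/4}\le\rho\le\rho_0$, consider the set where the distance to these points lies between $\rho$ and $2\rho$. By H\"older's inequality, the integral of $\abs{Du_n}^p$ on it is at most $C\rho^{2-p}(1+\log\frac1\rho)$. The same bound holds, with $\rho=2\e_n^{1/4}$, on the set where the distance is less than $2\e_n^{1/4}$. Summing dyadically, we see that $(u_n)$ is bounded in $W^{1,p}(\Omega')$.

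Along a subsequence, $u_n$ converges weakly and almost everywhere to a map $u_*$, and the points $x_{n,j}$ converge to the points of a finite set $\Sigma\subset\Omega'$. The map $u_*$ is $\N$-valued by Fatou's lemma, agrees outside $\Omega$ with the fixed extension of $g$, and satisfies
\[
\int_{\Omega'\setminus\bigcup_{a\in\Sigma}B_\rho(a)}\frac{\abs{Du_*}^2}2\le S\log\frac1\rho+C\qquad\text{for small }\rho .
\]
Let $\lambda_a$ and $\kappa_a$ be the values of $\lambda$ and $\kappa$ for the loops of $u_*$ on small circles around $a\in\Sigma$. These loops form a resolution, so $\sum_a\kappa_a\ge S$. Moreover, almost every such loop $\alpha$ has length at least $\lambda_a$, whence
\[
\frac12\int_{\Sone}\abs{\alpha'}^2\ge\kappa_a+\frac12\int_{\Sone}\Bigl(\abs{\alpha'}-\frac{\lambda_a}{2\pi}\Bigr)^2 .
\]
Integrating in polar coordinates, we find that $\sum_a\kappa_a=S$ and that $\abs{Du_*}-\lambda_a/(2\pi\abs{x-a})$ is square integrable near $a$. If $\lambda_a=0$, then $u_*$ is of class $W^{1,2}$ near $a$. If $\lambda_a>0$, then $Du_*$ is not square integrable on any sector with vertex $a$. Since $\Omega$ is Lipschitz and $Du_*\in L^2(\Omega'\setminus\bar\Omega)$, this forces $a\in\Omega$. Thus $u_*\in\mathcal A_g$.

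\medskip\noindent\emph{Step 2. Proof of {\rm(ii)}.}
Fix $i$, $r$ and $\eta>0$. It suffices to show that every subsequence has a further subsequence along which the lower limit is at least $-\eta$. Under (A), we first extract a subsequence as in Proposition~\ref{prop:surgery}, with $\sum_n\e_n<+\infty$. By the Borel--Cantelli lemma, almost every circle around $a_i$ then avoids $Z_n$ for large $n$.

In both cases the energy is bounded on compact sets avoiding $\Sigma$. By Fatou's lemma, there are $r'<r$ (chosen, under (A), among the radii just described) and a further subsequence along which $\int_{\partial B_{r'}(a_i)}e_{\e_n}(u_n)$ is bounded and $\alpha_n\coloneqq u_n(a_i+r'\cdot)$ converges uniformly to $\alpha\coloneqq u_*(a_i+r'\cdot)$. We use Proposition~\ref{prop:surgery} under (A), or Lemma~\ref{lem:Q}(iii) under (B), and then Lemma~\ref{lem:Q}(ii). For large $n$ this gives
\[
\E_{\e_n}(u_n;B_{r'}(a_i))\ge\Q^{r'/\e_n}_{\Pi\circ\alpha_n}-\eta\ge\Q^{r'/\e_n}_\alpha-\eta-o(1).
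\]
On the annulus $B_r(a_i)\setminus B_{r'}(a_i)$, we apply lower semicontinuity, and Lemma~\ref{lem:Q}(i) with the homotopy given by $u_*$. This proves (ii).

\medskip\noindent\emph{Step 3. End of the proof of {\rm(i)}.}
By (ii) and \eqref{eq:fill} applied to $u_*$,
\begin{equation}\label{eq:outside}
\limsup_{n\to\infty}\E_{\e_n}(u_n;\Omega_r)\le\int_{\Omega_r}\frac{\abs{Du_*}^2}2+\limsup_{n\to\infty}\bigl(\E_{\e_n}(u_n)-m_g(\e_n)\bigr).
\end{equation}
In particular, $(u_n)$ is bounded in $W^{1,2}(\Omega_r)$.
\end{proof}

To deduce (iii), we show that core energies scale logarithmically even when $\Q_\gamma=-\infty$.

\begin{proposition}\label{prop:slow}
Assume {\rm(A)} or {\rm(B)}. If $\gamma$ is an atomic minimising geodesic and $t>0$, then
\begin{equation}\label{eq:slow}
\lim_{R\to\infty}\bigl(\Q^{tR}_\gamma-\Q^R_\gamma\bigr)=\kappa(\gamma)\log t .
\end{equation}
If $u\in\mathcal A_g$ and $(a,\gamma)\in\sing(u)$, then
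\begin{equation}\label{eq:corecomp}
\lim_{r\to0}\limsup_{R\to\infty}\bigl\lvert\Q^{rR}_{u(a+r\,\cdot)}-\Q^R_\gamma-\kappa(\gamma)\log r\bigr\rvert=0 .
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:slow} we may assume that $t>1$, and the upper bound is \eqref{eq:mono}. Given $R_n\to\infty$, we apply parts (i) and (ii) of Theorem~\ref{thm:compact} to minimisers on $\Omega=B_1$, with $g=\gamma$ and $\e_n=1/(tR_n)$. Along a subsequence, for every admissible $r$,
\[
\Q^{tR_n}_\gamma\ge\int_{\Omega_r}\frac{\abs{Du_*}^2}2+\sum_i\Q^{rtR_n}_{u_*(a_i+r\,\cdot)}-o(1).
\]
We build a competitor for $\Q^{R_n}_\gamma$. It equals $u_*$ on $\Omega_{t^2r}$. On $B_{t^2r}(a_i)\setminus B_{tr}(a_i)$, it runs through the values of $u_*$ on $B_{t^2r}(a_i)\setminus B_r(a_i)$, at double speed in the variable $\log\abs{x-a_i}$. On $B_{tr}(a_i)$ it is optimal, with energy $\Q^{rtR_n}_{u_*(a_i+r\,\cdot)}$.

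As $r\to0$, the radial energy of $u_*$ on $B_{t^2r}(a_i)\setminus B_r(a_i)$ tends to $0$ and its angular energy tends to $2\kappa(\gamma_i)\log t$, because $\Eren(u_*)$ is finite. The reparametrisation doubles the former and halves the latter. Since $\sum_i\kappa(\gamma_i)=\kappa(\gamma)$, letting $n\to\infty$ and then $r\to0$ gives $\liminf_n(\Q^{tR_n}_\gamma-\Q^{R_n}_\gamma)\ge\kappa(\gamma)\log t$. This proves \eqref{eq:slow}.

If $H$ is a homotopy of length $L$ between a loop $\alpha$ and $\gamma$, then Lemma~\ref{lem:Q}(i) gives
\[
\Q^{e^LR}_\gamma-\frac12\int\abs{DH}^2\le\Q^R_\alpha\le\Q^{e^{-L}R}_\gamma+\frac12\int\abs{DH}^2 .
\]
By \eqref{eq:slow}, $\limsup_{R\to\infty}\abs{\Q^R_\alpha-\Q^R_\gamma}\le d_{\mathrm{synh}}(\alpha,\gamma)$. Now \eqref{eq:corecomp} follows from \eqref{eq:charges} and \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}{\rm(iii)}]
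Add the inequalities (ii), use lower semicontinuity on $\Omega_r$, and let $r\to0$ by means of \eqref{eq:corecomp}.
\end{proof}

\subsection{Minimisers and almost minimisers}

\begin{theorem}\label{thm:main}
Let $F$ be a potential satisfying {\rm(A)} or {\rm(B)}. Let $\e_n\to0$, and let $u_n\in W^{1,2}(\Omega,\R^\nu)$ have trace $g$ and satisfy $\E_{\e_n}(u_n)-m_g(\e_n)\to0$. Then there are a subsequence and a map $u_*\in\mathcal A_g$, with $\sing(u_*)=\{(a_1,\gamma_1),\dots,(a_k,\gamma_k)\}$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item $u_n\to u_*$ almost everywhere, strongly in $W^{1,2}_{\mathrm{loc}}(\bar\Omega\setminus\{a_1,\dots,a_k\})$, and strongly in $W^{1,p}(\Omega)$ for $1\le p<2$.
\item In the narrow topology of measures on $\Omega$,
\[
\frac{\abs{Du_n}^2}{2\log\frac1{\e_n}}\rightharpoonup\sum_{i=1}^k\frac{\lambda(\gamma_i)^2}{4\pi}\,\delta_{a_i},\qquad\frac{F(u_n)}{\e_n^2}\rightharpoonup\sum_{i=1}^k\frac{\lambda(\gamma_i)^2}{8\pi}\,\delta_{a_i}.
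\]
\item The map $u_*$ minimises $\Eren$ among the maps of $\mathcal A_g$ with the same charges, and is a smooth harmonic map in $\Omega\setminus\{a_1,\dots,a_k\}$. Moreover $\Eren(u_*)=\Egeom_{g,\gamma}(a)=\min\Egeom_{g,\gamma}$.
\item One has
\[
m_g(\e_n)=\Eren(u_*)+\sum_{i=1}^k\Q^{1/\e_n}_{\gamma_i}+o(1),
\]
whereas for every $\beta\in\mathcal G(g)$ and all distinct points $b_i\in\Omega$,
\[
m_g(\e)\le\Egeom_{g,\beta}(b)+\sum_i\Q^{1/\e}_{\beta_i}+o(1)\qquad\text{as }\e\to0 .
\]
\item Suppose that $F\ge f\circ d$ near $\N$ for a gauge satisfying \eqref{eq:L}, as is always the case under {\rm(A)}. Then $\Q_\beta$ is finite for every atomic minimising geodesic $\beta$, and
\[
\lim_{\e\to0}\Bigl(m_g(\e)-\Esg(g)\log\frac1\e\Bigr)=\mathcal W_{\min}=\Eren(u_*)+\sum_{i=1}^k\Q_{\gamma_i}.
\]
The map $u_*$ minimises the last expression over $\mathcal A_g$, and
\[
\sup_n\Bigl(\int_\Omega\abs{D(d\circ u_n)}^2+\frac{F(u_n)}{\e_n^2}+\sup_{t>0}t^2\bigl\lvert\{\abs{Du_n}\ge t\}\bigr\rvert\Bigr)<+\infty .
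\]
\end{enumerate}
\end{theorem}

Under \eqref{eq:nondeg}, this is \cite[Theorem 7.3]{MRV}, apart from the second limit in (ii); as in \cite[Remark 7.2]{MRV}, the competitors are taken with minimal charges. For the classical potential on the circle, the second limit in (ii) is in \cite[Chapter VII]{BBH}, and the weak $L^2$ bound is due to Serfaty and Tice \cite{ST}. We do not claim the two gradient bounds of (v) when \eqref{eq:L} fails.

\begin{proof}
Let $u_*$ be given by Theorem~\ref{thm:compact}. By \eqref{eq:outside} and lower semicontinuity, $u_n\to u_*$ in $W^{1,2}(\Omega_r)$ and $F(u_n)/\e_n^2\to0$ in $L^1(\Omega_r)$ for every admissible $r$. Together with the bounds in $W^{1,p}$ for all $p<2$, this gives (i). Moreover, by \eqref{eq:fill}, the difference in Theorem~\ref{thm:compact}(ii) tends to $0$ for each $i$. Hence, by \eqref{eq:corecomp},
\begin{equation}\label{eq:localexp}
\lim_{r\to0}\limsup_{n\to\infty}\bigl\lvert\E_{\e_n}(u_n;B_r(a_i))-\Q^{1/\e_n}_{\gamma_i}-\kappa(\gamma_i)\log r\bigr\rvert=0 .
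\end{equation}
Adding the energy on $\Omega_r$ yields the equality in (iv). The inequality in (iv) follows from \eqref{eq:fill}, applied to the competitors in the definition of $\Egeom_{g,\beta}(b)$, and from \eqref{eq:slow}.

Taking $\beta=\gamma$ in (iv), we get $\Eren(u_*)\le\Egeom_{g,\gamma}(b)$ for all $b$. With \eqref{eq:charges}, this proves the minimality statements in (iii). In particular $u_*$ minimises the Dirichlet energy on each $\Omega_r$ for its own boundary values, so it is smooth and harmonic by Morrey's theorem \cite{Morrey}.

In (v), the finiteness of $\Q_\beta$ is Corollary~\ref{cor:L} on the unit disk, and the uniform bound follows from \eqref{eq:weak} and Lemma~\ref{lem:approx}. By (iii) and (iv),
\[
\lim_{n\to\infty}\Bigl(m_g(\e_n)-S\log\frac1{\e_n}\Bigr)=\Egeom_{g,\gamma}(a)+\sum_i\Q_{\gamma_i}\ge\mathcal W_{\min}\ge\limsup_{\e\to0}\Bigl(m_g(\e)-S\log\frac1\e\Bigr).
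\]
This applies to a subsequence of any sequence of minimisers, so the equalities in (v) hold. The minimality over $\mathcal A_g$ follows from \eqref{eq:charges}.

It remains to prove (ii). We compare different values of $\e$, as del Pino and Felmer did for the circle \cite{dPF}. Applying the equality in (iv) along arbitrary sequences of parameters $2\e$, the inequality in (iv) at $\e$, and \eqref{eq:mono}, we find that $m_g(\e)-m_g(2\e)$ is bounded as $\e\to0$. Hence
\[
\frac34\int_\Omega\frac{F(u_n)}{\e_n^2}=\E_{\e_n}(u_n)-\E_{2\e_n}(u_n)\le C .
\]
Since $\Q^R_{\gamma_i}/\log R\to\kappa(\gamma_i)$ by \eqref{eq:slow}, the first limit in (ii) follows from \eqref{eq:localexp}. For $t\in[\frac12,2]$ we also have $\E_{\e_n/t}(u_n)\le m_g(2\e_n)+C\le m_g(\e_n/t)+C$. Thus Theorem~\ref{thm:compact}(ii) applies to $u_n$ with the parameters $\e_n/t$ and the same limit $u_*$. Let $P$ be a limit point of $\int_{B_r(a_i)}F(u_n)/\e_n^2$; the set of these limit points does not depend on $r$. Subtracting \eqref{eq:localexp}, using \eqref{eq:corecomp} and \eqref{eq:slow}, and letting $r\to0$, we obtain
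\[
(t^2-1)P\ge\kappa(\gamma_i)\log t\qquad\text{for }t\in[\tfrac12,2].
\]
Letting $t\to1$ from both sides gives $P=\kappa(\gamma_i)/2$.
\end{proof}

\section{An explicit second term for flat potentials}\label{sec:correction}

\begin{theorem}\label{thm:correction}
Let $f$ be a gauge and let $F$ be a potential with $c\,f\circ d\le F\le Cf\circ d$ near $\N$, for some $c,C>0$. Then Theorem~\ref{thm:main} applies. If \eqref{eq:L} holds, then so does \eqref{eq:MRV}. If \eqref{eq:L} fails, then $I_f(\e)\to+\infty$ and
\[
\lim_{\e\to0}\frac{\Esg(g)\log\frac1\e-m_g(\e)}{I_f(\e)}=\K(g).
\]
\end{theorem}

For $\N=\Sone\subset\R^2$ one has $\K(g)=2\pi\abs{\deg g}$. In that case, for rotation invariant potentials with a convexity assumption, the correction term is due to Hadiji and Shafrir \cite{HS}.

\begin{proof}
Assumption (B) holds since $f$ is non-decreasing, and the first alternative is Theorem~\ref{thm:main}(v). The second follows from Propositions~\ref{prop:upper} and~\ref{prop:global} and Lemma~\ref{lem:approx}, because $I_{cf}=I_f+O(1)$ for $0<c\le1$.
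\end{proof}

For example, if $F=\exp(-d^{-\alpha})$ near $\N$, then \eqref{eq:MRV} holds exactly when $\alpha<1$, and
\[
\Esg(g)\log\frac1\e-m_g(\e)\sim
\begin{cases}
\frac12\K(g)\log\log\frac1\e&\text{if }\alpha=1,\\[2pt]
\frac{\alpha}{\alpha-1}\,2^{-1/\alpha}\,\K(g)\bigl(\log\frac1\e\bigr)^{1-1/\alpha}&\text{if }\alpha>1.
\end{cases}
\]

\begin{remark}
When \eqref{eq:L} fails, the embedding takes part in the selection of the charges. Applying Theorem~\ref{thm:correction} to $g$ and to each $\gamma_i$ on the unit disk, and comparing with Theorem~\ref{thm:main}(iv), we get $\sum_i\K(\gamma_i)=\K(g)$. The homotopy classes of the limiting charges thus maximise $\sum_i\K(\gamma_i)$ among minimal resolutions, whatever their renormalised energy.
\end{remark}

\section{Minimisers with a non-harmonic limit}\label{sec:counter}

We write the points of $\R^5=(\mathbb C\times\R)\times\mathbb C$ as $(z,w)$, with $z=(\zeta,y)$. We consider the torus of revolution
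\[
\mathbb T\coloneqq\bigl\{\bigl((2-\cos\phi)e^{i\vartheta},\sin\phi\bigr):\phi,\vartheta\in\R\bigr\},\qquad\N\coloneqq\mathbb T\times\{0\}.
\]
We take $\Omega=B_1$ and $g=(g_0,0)$, where $g_0(e^{i\vartheta})=(\frac32e^{i\vartheta},\frac{\sqrt3}2)$ is the parallel $\phi=\pi/3$. A loop in $\mathbb T$ along which $\zeta$ has degree $\ell$ has length at least $2\pi\abs\ell$. Hence $\Esg(g)=\pi$, and the elements of $\mathcal G(g_0)$ are the rotations of the inner equator $\gamma(e^{i\vartheta})=(e^{i\vartheta},0)$.

\begin{theorem}\label{thm:counter}
Let $f$ be a gauge that does not satisfy \eqref{eq:O}. There are a potential $F$ with $f\circ d\le F\le Cd^2$ near $\N$, and minimisers $u_\e$ of $\E_\e$ with trace $g$, such that no sequence $(u_{\e_n})$ with $\e_n\to0$ converges almost everywhere to a harmonic map of class $W^{1,2}_{\mathrm{loc}}(\bar\Omega\setminus\Sigma,\N)$ with trace $g$, for any finite set $\Sigma\subset\Omega$.
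\end{theorem}

The potential forces $w$ to take a prescribed non-zero value in the vortex core. From there, $w$ can approach $0$ cheaply only along a spiral of infinite length. To reach $0$ it has to leave the spiral, which is affordable only where $\abs\zeta>\frac32$, and harmonic maps with trace $g$ never enter this region. We first describe the spiral.

For $0<s\le1/e$, let $L(s)\coloneqq\sqrt{\log(1/s)}$, and define $\psi$ by $s\psi'(s)=L'(s)$, with $\psi(s)=0$ for $s\ge1/e$. Writing $\chi\coloneqq\arg w-\psi(\abs w)$, we set
\[
G(w)\coloneqq\abs w(1-\cos\chi),\qquad\Theta(w)\coloneqq L(\abs w)+\abs w\sin\chi .
\]
With $G(0)=0$, the function $G$ is continuous on $\mathbb C$ and vanishes on the spiral $\{se^{i\psi(s)}:s>0\}$. The radial and angular components of $\nabla\Theta$ are $L'(\abs w)(1-\cos\chi)+\sin\chi$ and $\cos\chi$, so that
\begin{equation}\label{eq:calib}
\abs{\nabla\Theta(w)}\le1+\frac{G(w)}{\abs w^2}\qquad\text{for }0<\abs w<1/e .
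\end{equation}

\begin{lemma}\label{lem:spiral}
If \eqref{eq:O} fails, then $f(2s)\le s^2$ for small $s$. Moreover there is a locally Lipschitz path $\Gamma:[1,+\infty)\to\mathbb C\setminus\{0\}$ such that
\[
G\circ\Gamma=0,\qquad f(2\abs{\Gamma(t)})\le e^{-3t},\qquad\int_1^\infty\abs{\Gamma'}^2<+\infty .
\]
\end{lemma}

\begin{proof}
The function $a(b)\coloneqq\log(1/f(2e^{-b}))$ is non-decreasing and $\int_1^\infty\dif b/a(b)<+\infty$. Thus $b/a(b)\to0$, which gives the first assertion. Let $b_0(t)\coloneqq\min\{b\ge1:a(b)\ge3t\}$. By Fubini's theorem, $\int_1^\infty b_0(t)t^{-2}\dif t\le1+3\int_1^\infty\dif b/a(b)$. The function
\[
b(t)\coloneqq2\int_1^\infty\frac{b_0(t\tau)}{\tau^3}\dif\tau=2t^2\int_t^\infty\frac{b_0(\tau)}{\tau^3}\dif\tau
\]
satisfies $b\ge b_0$, $0\le b'\le2b/t$ and $\int_1^\infty b(t)t^{-2}\dif t<+\infty$. We take $\Gamma\coloneqq e^{-b}e^{i\psi(e^{-b})}$. Then $\abs{\Gamma'}^2=(b')^2\bigl(e^{-2b}+\frac1{4b}\bigr)\le4b/t^2$.
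\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1. The potentials.}
Set
\[
F_0(z)\coloneqq\dist(z,\mathbb T)^2,\quad F_1(\zeta)\coloneqq(1-\abs\zeta)^2,\quad\hat\zeta\coloneqq\frac\zeta{\max\{1,\abs\zeta\}},\quad q\coloneqq(\abs\zeta-1)_+ .
\]
The potentials $F_0$ and $F_1$ are non-degenerate for $\mathbb T$ and $\Sone$. We have $F_0(z)\ge F_1(\hat\zeta)=F_0(\hat\zeta,0)$ and, for Sobolev maps, $\abs{D\zeta}^2=\abs{Dq}^2+(1+q)^2\abs{D\hat\zeta}^2$. Indicating the potential in the notation, we deduce that
\begin{equation}\label{eq:reduce}
e^{F_0}_\e(z)\ge e^{F_1}_\e(\hat\zeta)+\tfrac12\bigl(\abs{Dq}^2+q^2\abs{D\hat\zeta}^2\bigr),\qquad\Q^R_{F_0,\gamma}=\Q^R_{F_1,\mathrm{id}} .
\end{equation}

Let $\tau(\rho)\coloneqq\rho$ for $\rho\le2$, and $\tau(\rho)\coloneqq\max\{4-\rho,1\}$ for $\rho\ge2$. For an integer $j\ge10$, let $h_j:[0,+\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac32+\frac1j]$ and to $0$ on $[\frac32+\frac2j,+\infty)$. Set $\Gamma_j\coloneqq\Gamma(j)$ and $\beta_j\coloneqq\log(1/\abs{\Gamma_j})$, so that $\beta_j\to+\infty$. We define
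\begin{gather*}
F^j(z,w)\coloneqq F_0(z)+f(2\abs w)+V_j(\zeta,w),\\
V_j(\zeta,w)\coloneqq h_j(\tau(\abs\zeta))\,e^{16\beta_j}G(w)^2+F_1(\hat\zeta)\min\Bigl\{1,\frac{\abs{w-\Gamma_j}^2}{\abs{\Gamma_j}^2}\Bigr\}.
\end{gather*}
Each $F^j$ is a potential for $\N$ with at most quadratic growth. Since $d^2=F_0(z)+\abs w^2$, Lemma~\ref{lem:spiral} gives $f\circ d\le F^j\le C_jd^2$ near $\N$.

Replacing $\zeta$ by $\tau(\abs\zeta)\zeta/\abs\zeta$ is a $1$-Lipschitz operation that fixes $g$ and does not increase $F^j$. We can therefore choose, for all $j$ and $\e$, a minimiser $u^j_\e$ for $F^j$ with $\abs\zeta\le2$. We shall prove that the theorem holds with $F=F^j$ and these minimisers, for some $j$.

\medskip\noindent\emph{Step 2. Upper bound.}
Let $m^j(\e)$ be the minimal energy for $(F^j,g)$, and $m^0(\e)$ that for $(F_0,g_0)$. We claim that
\begin{equation}\label{eq:cheap}
\limsup_{j\to\infty}\limsup_{\e\to0}\bigl(m^j(\e)-m^0(\e)\bigr)\le0 .
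\end{equation}
By Theorem~\ref{thm:main}, after rotating $\gamma$ there is $a\in B_1$ such that
\[
m^0(\e)=\pi\log\frac1\e+\Egeom_{g_0,\gamma}(a)+\Q_{F_0,\gamma}+o(1).
\]
Given $\eta>0$, fix $\rho$ and a $\mathbb T$-valued map on $B_1\setminus B_\rho(a)$ with traces $g_0$ and $\gamma$, and with energy at most $\Egeom_{g_0,\gamma}(a)+\pi\log\frac1\rho+\eta$. Extend it homogeneously down to the radius $e^j\e$, and optimally inside. Then shrink the whole map to $B_{1-3/j}$, which does not increase its energy, and let $a'$ be the new centre. Fill the three remaining annuli of width $1/j$ with parallels of $\mathbb T$: the angle $\phi$ moves affinely from $\pi/3$ to the value for which $\abs\zeta=\frac32+\frac2j$, stays there on the middle annulus, and comes back. This costs $O(1/j)$. The resulting map $z$ is $\mathbb T$-valued outside $B_{e^j\e}(a')$, and its $F_0$-energy is at most $m^0(\e)+2\eta$ if $j$ is large and then $\e$ is small.

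Let $T\coloneqq\log\frac\rho{2\e}$. On $B_{1-2/j}$ we set
\[
w(x)\coloneqq\Gamma\Bigl(\max\Bigl\{j,\min\Bigl\{T,\log\frac{\abs{x-a'}}\e\Bigr\}\Bigr\}\Bigr).
\]
On the middle annulus $w$ goes affinely in $\abs x$ from $\Gamma(T)$ to $0$, and it vanishes on the outer annulus. Then $V_j(\zeta,w)=0$ everywhere, and by Lemma~\ref{lem:spiral},
\[
\int_{B_1}\frac{\abs{Dw}^2}2+\frac{f(2\abs w)}{\e^2}\le\pi\int_j^\infty\abs{\Gamma'}^2+Ce^{-j}+Cj\abs{\Gamma(T)}^2+\frac{\pi e^{-3T}}{\e^2}.
\]
The last two terms tend to $0$ with $\e$, and \eqref{eq:cheap} follows.

\medskip\noindent\emph{Step 3. Consequences of a harmonic limit.}
Suppose for contradiction that, for every $j$, some sequence of the minimisers $u^j_\e$ converges to a harmonic map as in the statement. This limit satisfies $\abs\zeta\le2$, so it has a well-defined angle $\phi\in[-\frac\pi2,\frac\pi2]$, which solves $\Delta\phi=(2-\cos\phi)\sin\phi\,\abs{D\vartheta}^2$ outside $\Sigma$. The bounded function $(\abs\phi-\frac\pi3)_+$ is then subharmonic outside a finite set and has zero trace, so it vanishes. Hence the limit satisfies $\abs\zeta\le\frac32$.

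By \eqref{eq:cheap} and dominated convergence, we can choose $\e_j\to0$ and maps $(z_j,w_j)$ with trace $g$, whose $F^j$-energy at the parameter $\e_j$ is at most $m^0(\e_j)+o(1)$, and such that
\begin{equation}\label{eq:p}
\norm{p_j}_{L^2(B_1)}\le j^{-3},\qquad\text{where }p_j\coloneqq(\abs{\zeta_j}-\tfrac32)_+ .
\end{equation}
Since $F^j$ has quadratic growth, we may take these maps smooth on $\bar B_1$. We extend them by $g(x/\abs x)$. The sequence $(z_j)$ is almost minimising for $F_0$, and
\begin{equation}\label{eq:wsmall}
\int_{B_1}\abs{Dw_j}^2+\frac{V_j(\zeta_j,w_j)}{\e_j^2}\to0 .
\end{equation}

By Theorem~\ref{thm:main}, a subsequence of $(z_j)$ converges to a map with a single singular point, which we again call $a$. By \eqref{eq:reduce} and Corollary~\ref{cor:L}, the sequence $(Dq_j)$ is bounded in $L^2$, and $(\hat\zeta_j)$ satisfies the assumptions of Theorem~\ref{thm:compact} for $F_1$. Its limit is also singular exactly at $a$. We compare \eqref{eq:localexp} for $z_j$ with Theorem~\ref{thm:compact}(ii) and \eqref{eq:corecomp} for $\hat\zeta_j$. In view of \eqref{eq:reduce}, this gives
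\begin{equation}\label{eq:neck}
\lim_{r\to0}\limsup_{j\to\infty}\int_{B_r(a)}\abs{Dq_j}^2+q_j^2\abs{D\hat\zeta_j}^2=0 .
\end{equation}

The maps $\hat\zeta_j$ are regular. Lemma~\ref{lem:disks} provides covers of size $O(\e_j)$, outside which $\abs{\hat\zeta_j}\ge\frac12$, with exactly one non-trivial disk. Its centre $x_j$ tends to $a$, by part (ii) of that lemma. From now on we use the coordinates $x=x_j+\e_je^t\theta$. There is $T_0>0$, independent of $j$, such that $\abs{\hat\zeta_j(t,\cdot)}\ge\frac12$ and $\hat\zeta_j(t,\cdot)$ has degree one for all $t$ in a set $\mathcal T_j\subset[T_0,+\infty)$ whose complement in this half-line has measure at most $1$.

\medskip\noindent\emph{Step 4. Many rays start with $w_j$ close to $\Gamma_j$.}
We first show that
\[
\liminf_{j\to\infty}\int_{\{t<T_0+2\}}e^{2t}F_1(\hat\zeta_j)\dif t\dif\theta>0 .
\]
By Lemma~\ref{lem:disks}(ii), the energy of $\hat\zeta_j$ is bounded on this region. We can thus choose $t_j\in\mathcal T_j\cap[T_0,T_0+2]$ such that the loops $\hat\zeta_j(t_j,\cdot)$ are bounded in $W^{1,2}(\Sone)$. If the lower limit were zero, a subsequence of $\hat\zeta_j(x_j+\e_je^{t_j}\cdot)$ would converge weakly to a map in $W^{1,2}(B_1,\Sone)$ whose trace has degree one, and no such map exists.

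Since $F_1(\hat\zeta_j)\le1$, the lower limit remains positive on $\{\abs t\le T_1\}$ for some fixed $T_1$. By \eqref{eq:wsmall}, the part where $\abs{w_j-\Gamma_j}>\abs{\Gamma_j}/2$ contributes $o(1)$. Consequently, for all $\theta$ in a set whose measure is bounded below,
\begin{equation}\label{eq:start}
\abs{w_j(t_0,\theta)}\ge e^{-\beta_j-1}\quad\text{for some }t_0\in[-T_1,T_1].
\end{equation}

\noindent\emph{Step 5. Most rays stay where $h_j=1$.}
For $t\in\mathcal T_j$, the loop $\hat\zeta_j(t,\cdot)$ has length at least $\pi$. Bounding the minimum and the oscillation of $q_j$ on the circle, we get
\[
\int_{\Sone}q_j^2\le C\int_{\Sone}\abs{\partial_\theta q_j}^2+q_j^2\abs{\partial_\theta\hat\zeta_j}^2 .
\]
Fix a small $r$ and let $J\coloneqq[-T_1,\log\frac r{2\e_j}]$. Every subinterval of $J$ of length $T_0+T_1+2$ meets $\mathcal T_j$ in a set of measure at least $1$. For large $j$ we therefore have $\sup_Jq_j^2\le C\int_J\abs{\partial_tq_j}^2+C\int_{J\cap\mathcal T_j}q_j^2$ on each ray, and
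\[
\int_{\Sone}\sup_{t\in J}q_j^2\dif\theta\le C\int_{B_r(a)}\abs{Dq_j}^2+q_j^2\abs{D\hat\zeta_j}^2 ,
\]
with $C$ independent of $r$. On the rest of the rays, \eqref{eq:p} gives
\[
\int_{\Sone}\sup_{\e_je^t\ge r/2}p_j^2\dif\theta\le\frac4r\norm{p_j}_{L^2}\norm{Dp_j}_{L^2}\le\frac C{rj^3}.
\]
We apply Chebyshev's inequality with the thresholds $\frac12$ for $q_j$ and $\frac1j$ for $p_j$, and we let $j\to\infty$ and then $r\to0$, using \eqref{eq:neck}. Outside a set of directions of measure $o(1)$, we find that $\abs{\zeta_j(t,\theta)}\le\frac32+\frac1j$ for all $t\ge-T_1$.

\medskip\noindent\emph{Step 6. Contradiction.}
By Steps 4 and 5 and by \eqref{eq:wsmall}, there are directions $\theta_j$ such that $w(t)\coloneqq w_j(t,\theta_j)$ satisfies \eqref{eq:start} and
\[
\eta_j\coloneqq\int_{-T_1}^\infty\abs{w'}^2+e^{2t+16\beta_j}G(w)^2\dif t\to0 .
\]
Let $j$ be large. Since $w$ vanishes for large $t$, there is a first time $t_2>t_0$ at which $\abs{w(t_2)}=e^{-t_2/2-4\beta_j}$. Let $t_1\in[t_0,t_2)$ be the last time before $t_2$ at which $\abs w=e^{-\beta_j-1}$. On $[t_1,t_2]$ we have $\abs w<1/e$ and $\abs w^{-2}\le e^{t+8\beta_j}$. Set $X\coloneqq t_2/2+4\beta_j$. By \eqref{eq:calib},
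\begin{align*}
\sqrt X-\sqrt{\beta_j+1}-1&\le\Theta(w(t_2))-\Theta(w(t_1))\\
&\le\int_{t_1}^{t_2}\bigl(1+e^{t+8\beta_j}G(w)\bigr)\abs{w'}\dif t\le\sqrt{\eta_j(t_2+T_1)}+\eta_j .
\end{align*}
Now $X\ge4\beta_j-T_1/2\to+\infty$, so for large $j$ we have $\sqrt{\beta_j+1}\le\frac23\sqrt X$ and $t_2+T_1\le2X$. We arrive at $\frac13\sqrt X-1\le\sqrt{2\eta_jX}+\eta_j$, which is false for large $j$.
\end{proof}

We can now characterise the lower bounds that may replace \eqref{eq:nondeg}.

\begin{corollary}\label{cor:sharp}
For a gauge $f$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For all $\N$, $\Omega$ and $g$ with $\Esg(g)>0$, and every potential with $F\ge f\circ d$ near $\N$, the quantity $m_g(\e)-\Esg(g)\log\frac1\e$ has a finite limit, and every sequence of minimisers with $\e_n\to0$ subconverges almost everywhere to a map of $\mathcal A_g$ that is harmonic outside its singularities.
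\item The gauge $f$ satisfies \eqref{eq:L} and \eqref{eq:O}.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a). If \eqref{eq:L} fails, then (a) fails for $F=f\circ d$ by Theorem~\ref{thm:correction}. If \eqref{eq:O} fails, then (a) fails by Theorem~\ref{thm:counter}.
\end{proof}

\end{document}
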